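\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\Inf{\mathrm{Inf}}

\begin{document}

\title{Superlinear total influence using localized kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total $L^1$ influence of a polynomial of degree $d$ that maps $\{-1,1\}^n$ into $[-1,1]$ is at most $d^2$, and it has been an open question whether it is $O(d)$. We answer this question in the negative by constructing such polynomials with total $L^1$ influence at least $c(d/\log d)^{5/4}$. The construction uses a localized polynomial kernel in place of a cutoff. We also prove that the total $L^p$ influence is $O(d)$ for every fixed $p>1$, so that the linear bound fails only at the endpoint.
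\end{abstract}

\section{Introduction}\label{intsect}

Influences are among the basic notions in the analysis of functions on the discrete cube. If $D_\nu f(x)$ is half the change in $f(x)$ caused by reversing the sign of $x_\nu$, then the total $L^p$ influence of $f$ is $\Inf_p(f)=\sum_\nu\EE|D_\nu f|^p$. Suppose that $|f|\le 1$ and that $f$ has degree $d$. Parseval's identity gives $\Inf_2(f)\le d$. Aaronson and Ambainis \cite{aa} asked whether $\Inf_1(f)$ can also be bounded in terms of $d$ alone. Ba\v{c}kurs and Bavarian \cite{bb} proved the bound $O(d^3)$. Filmus, Hatami, Keller, and Lifshitz \cite{fhkl} proved that $\Inf_p(f)\le d^{3-p}$ for $1\le p\le 2$, and that $\Inf_1(f)=O(d\log d)$ if $f$ is homogeneous. For $1<p<4/3$, Eskenazis and Ivanisvili \cite{ei} lowered the exponent $3-p$ to $2-\pi^{-1}\arcsin(2\sqrt{p-1}/p)$. The question whether $\Inf_1(f)=O(d)$ in general was left open in \cite{bb, fhkl}, and we know of no earlier example with superlinear growth. This paper settles that question.

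To see where the difficulty lies, let $d$ be odd and compare the polynomials
$$
f_1(x)=x_1\cdots x_d, \qquad f_2(x)=\sin\left(d\arcsin\frac{x_1+\cdots+x_n}{n}\right).
$$
We have $\Inf_1(f_1)=d$, and $\Inf_1(f_2)\to d$ as $n\to\infty$. The first function has $d$ differences of size $1$, while the second has $n$ differences of typical size $d/n$. We will show that the differences whose sizes lie in any one interval $[\delta,2\delta]$ never contribute more than $4d$ to $\Inf_1(f)$. This leads to
$$
\Inf_p(f)\le \frac{2p}{p-1}\,d, \qquad p>1,
$$
which has the optimal order in $d$ (Theorem~\ref{uppertheo}). It also shows that a counterexample for $p=1$ must combine pieces at many scales, in such a way that their influences add up but their uniform norms do not. Our main result, Theorem~\ref{maintheo}, produces such polynomials, with
$$
\Inf_1(f)\ge c\,(d/\log d)^{5/4}.
$$
We do not determine the exact order of growth for $p=1$, where the best upper bound known to us remains $d^2$.

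The tool that keeps the uniform norm under control is taken from Mhaskar's work on local approximation \cite{mhaskar}. There, a smooth filter applied to an orthogonal expansion yields a kernel of low degree that decays rapidly away from the diagonal. Because of this decay, its integral against any regular measure is bounded, and a global polynomial can respond to purely local information. We transplant such a kernel to the cube and use it to damp each piece whenever the preceding pieces are active. The sum of the pieces is then estimated as the integral of the decay profile against a regular measure, as in \cite[Section~5]{mhaskar}. Only the method of that paper is needed, and not its theorems on Hermite functions.

Several ideas from complexity theory enter as well. Nisan and Szegedy \cite{ns} observed that agreement with a given string of length $m$ can be checked approximately in degree $O(\sqrt m)$. Storing a certificate in the input so that it can be checked cheaply is the idea behind the cheat sheets of Aaronson, Ben-David, and Kothari \cite{abk}. We read the certificate through the Hadamard transform, as in \cite{bv}. The obstacle is that influences are averages over a random input, and a random input contains no certificate. We therefore place the certificate in the direction of the gradient. This requires one factor of high degree, whose cost is absorbed by a form of amplitude amplification \cite{bhmt} in which that factor occurs only once.

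Section~\ref{notationsect} fixes the notation and lists the classical inequalities that we use. The upper bounds are proved in Section~\ref{uppersect}. The three ingredients of the counterexample are the kernel of Section~\ref{kernsect}, the amplification of Section~\ref{ampsect}, and the sampling scheme of Section~\ref{samplesect}. They are assembled in Section~\ref{mainsect}.

\section{Notation and preliminary facts}\label{notationsect}

We write $Q_n=\{-1,1\}^n$ and $[n]=\{1,\dots,n\}$. For functions on $Q_n$, the symbols $\EE$ and $\PP$ refer to the uniform measure. The Hamming distance is denoted by $\rho$, and $\rho(a,\G)=\min_{b\in\G}\rho(a,b)$. For $T\subseteq[n]$, let $\chi_T(x)=\prod_{\nu\in T}x_\nu$. Every function on $Q_n$ has a unique expansion $f=\sum_T\hat f(T)\chi_T$, and its \textbf{degree} is the largest $|T|$ with $\hat f(T)\ne0$. A function of at most $m$ of the variables has degree at most $m$, and $\deg(fg)\le\deg f+\deg g$. The expansion extends $f$ to $[-1,1]^n$ without increasing its uniform norm, because it is affine in each variable.

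\begin{definition}
Let $x^{(\nu)}$ be the point obtained from $x$ by reversing the sign of $x_\nu$. For $f:Q_n\to\RR$ and $1\le p<\infty$, we put
$$
D_\nu f(x)=\frac{f(x)-f(x^{(\nu)})}{2},\qquad \Inf_p(f)=\sum_{\nu=1}^n\EE|D_\nu f|^p,
$$
and call $\Inf_p(f)$ the \textbf{total $L^p$ influence} of $f$.
\end{definition}

Markov's inequality states that $\max_{[-1,1]}|P'|\le d^2\max_{[-1,1]}|P|$ for an algebraic polynomial $P$ of degree at most $d$. Bernstein's inequality states that $\max_\RR|F'|\le d\max_\RR|F|$ for a trigonometric polynomial $F$ of degree at most $d$. Both are in \cite[Chapter~4]{dl}.

If $X$ is the mean of $k$ independent random variables with values in an interval of length $\lambda$, then Hoeffding's inequality \cite{hoeffding} states that
\begin{equation}\label{hoeff}
\PP(X-\EE X\ge\epsilon)\le\exp(-2k\epsilon^2/\lambda^2),\qquad \epsilon>0.
\end{equation}
If $X$ is a sum of independent random variables with values in $\{0,1\}$, then Chernoff's inequality \cite[Chapter~4]{mu} gives
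\begin{equation}\label{chernoff}
\PP(X\le \EE X/2)\le \exp(-\EE X/8).
\end{equation}

The next estimate is a slightly weaker form of one in \cite{fhkl}.

\begin{prop}\label{pointprop}
If $g:Q_n\to[-1,1]$ has degree at most $d$, then $\sum_\nu|D_\nu g(x)|\le 2d^2$ for every $x\in Q_n$.
\end{prop}

\begin{proof}
Fix $x$ and $I\subseteq[n]$. Let $P(t)$ be the value of $g$ at the point obtained from $x$ by multiplying the coordinates in $I$ by $t$. Then $|P|\le1$ on $[-1,1]$, and $P'(1)=\sum_{\nu\in I}D_\nu g(x)$. We apply Markov's inequality with $I=\{\nu: D_\nu g(x)>0\}$ and with the complement of this set.
\end{proof}

\paragraph{Constant convention}
The letters $c,c_1,\dots$ stand for positive absolute constants, which need not be the same from one appearance to the next. We write $A\sim B$ if the ratio $A/B$ lies between two such constants.

\section{Upper bounds}\label{uppersect}

This section proves the linear bound in weak $L^1$ and draws two consequences.

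\begin{theorem}\label{uppertheo}
Let $1\le d\le n$, and let $f:Q_n\to[-1,1]$ have degree at most $d$. Then
\begin{equation}\label{weaktype}
\sum_{\nu=1}^n\PP(|D_\nu f|\ge\delta)\le \frac{2d}{\delta},\qquad \delta>0.
\end{equation}
Consequently,
\begin{equation}\label{strongtype}
\Inf_p(f)\le\frac{2p}{p-1}\,d\quad (1<p<\infty),\qquad \Inf_1(f)\le 2d\log\frac{en}{d}.
\end{equation}
\end{theorem}

The theorem rests on the following lemma. Its proof amounts to a bound on the commutator of $f$ with the Laplacian of the cube. Such a bound was used by Aaronson, Ben-David, Kothari, Rao, and Tal \cite{abkrt} to compare spectral sensitivity with approximate degree. Here we test it on an oscillating function of $f$.

\begin{lemma}\label{sinelemma}
Under the hypotheses of Theorem~\ref{uppertheo},
\begin{equation}\label{sineineq}
\sum_{\nu=1}^n\EE\big[D_\nu f\,\sin(\lambda D_\nu f)\big]\le d,\qquad \lambda\in\RR.
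\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\exp(-i\lambda f/2)$ and $\psi_t=\sum_Te^{it|T|}\hat\psi(T)\chi_T$. The function
$$
F(t)=\EE\big[f|\psi_t|^2\big]=\sum_{T,T'}\hat f(T\triangle T')\,\hat\psi(T)\overline{\hat\psi(T')}\,e^{it(|T|-|T'|)}
$$
is a trigonometric polynomial of degree at most $d$, since $\big||T|-|T'|\big|\le|T\triangle T'|$. Parseval's identity gives $\EE|\psi_t|^2=1$ for real $t$. Hence $|F|\le1$, and $F'(0)\le d$ by Bernstein's inequality.

The derivative of $\psi_t$ at $t=0$ is $i\sum_\nu D_\nu\psi$. Therefore the derivative of $|\psi_t(x)|^2$ at $t=0$ is
$$
\sum_\nu\mathrm{Im}\left(\overline{\psi(x)}\,\psi(x^{(\nu)})\right)=\sum_\nu\sin(\lambda D_\nu f(x)).
$$
The function $\sin(\lambda D_\nu f)$ is odd in $x_\nu$, and the part of $f$ that is odd in $x_\nu$ is $D_\nu f$. Thus $F'(0)$ equals the left side of \eqref{sineineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uppertheo}]
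We integrate \eqref{sineineq} against the probability measure $\delta e^{-\delta\lambda}d\lambda$ on $(0,\infty)$, and obtain
$$
\sum_\nu\EE\,\frac{\delta\,(D_\nu f)^2}{\delta^2+(D_\nu f)^2}\le d.
$$
The fraction is nonnegative, and it is at least $\delta/2$ where $|D_\nu f|\ge\delta$. This proves \eqref{weaktype}. Since $|D_\nu f|\le 1$, it follows that
$$
\Inf_p(f)\le\int_0^1p\,\delta^{p-1}\min(n,2d/\delta)\,d\delta.
$$
For $p>1$ the integral is at most $2pd/(p-1)$. For $p=1$ we split it at $d/n$, and find that it is at most $d+2d\log(n/d)$.
\end{proof}

\section{Localized kernels on the cube}\label{kernsect}

The following kernel will replace the indicator of the diagonal of $Q_m\times Q_m$. That indicator has degree $m$ in each argument, whereas the kernel is already well localized when its degree is about $\sqrt m$.

\begin{theorem}\label{kerntheo}
For all integers $m,q\ge1$, there is a function $K:Q_m\times Q_m\to[0,1]$, of degree at most $2q$ in each argument, such that $K(a,a)=1$ and
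\begin{equation}\label{kernest}
K(a,b)\le\frac{c}{\max\big(1,(q^2\rho(a,b)/m)^2\big)},\qquad a,b\in Q_m.
\end{equation}
\end{theorem}

\begin{proof}
Fix an even, infinitely differentiable function $h:\RR\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Let $\check h(u)=\int_\RR h(s)e^{isu}ds$, so that $|\check h(u)|\le c/(1+u^2)$. By the Poisson summation formula,
$$
\Phi_q(\theta):=\sum_{k\in\ZZ}h(k/q)e^{ik\theta}=q\sum_{j\in\ZZ}\check h\big(q(\theta+2\pi j)\big).
$$
For $|\theta|\le\pi$, the terms with $j\ne0$ contribute at most $c/q$ in absolute value. Hence,
\begin{equation}\label{trigloc}
|\Phi_q(\theta)|\le \frac{cq}{\max(1,(q\theta)^2)},\qquad |\theta|\le\pi.
\end{equation}
Moreover, $\Phi_q$ is a real polynomial in $\cos\theta$ of degree at most $q$. It satisfies $|\Phi_q|\le\Phi_q(0)$ and $\Phi_q(0)\ge2\lfloor q/2\rfloor+1\ge q$.

Given $a,b\in Q_m$, define $\theta\in[0,\pi]$ and $K(a,b)$ by
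$$
\cos\theta=\frac1m\sum_{\nu=1}^m a_\nu b_\nu=1-\frac{2\rho(a,b)}m,\qquad K(a,b)=\left(\frac{\Phi_q(\theta)}{\Phi_q(0)}\right)^2.
$$
Since $\theta^2\ge2(1-\cos\theta)=4\rho(a,b)/m$, the estimate \eqref{kernest} follows from \eqref{trigloc}. The other assertions follow from the listed properties of $\Phi_q$.
\end{proof}

The decay in \eqref{kernest} will be used through the next lemma. It is an elementary case of the estimates for regular measures in \cite[Section~5]{mhaskar}. The measure in question has mass $\alpha_\ell$ at the point $\sigma_\ell$.

\begin{lemma}\label{sumlemma}
Let $\alpha_0,\dots,\alpha_L\in[0,1]$, $\sigma_\ell=\sum_{j<\ell}\alpha_j$, and $R>0$. Then
$$
\sum_{\ell=0}^L\frac{\alpha_\ell}{\max(1,(\sigma_\ell/R)^2)}\le 2R+1.
$$
\end{lemma}

\begin{proof}
Let $\phi(s)=1$ for $s\le R$, and $\phi(s)=(R/s)^2$ for $s>R$. As $\phi$ is non-increasing and $\alpha_\ell\le1$, we have $\alpha_\ell\phi(\sigma_\ell)\le\int_{\sigma_\ell}^{\sigma_{\ell+1}}\phi(s-1)ds$. The sum is therefore at most $\int_{-1}^\infty\phi(s)ds=2R+1$.
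\end{proof}

\section{Amplification}\label{ampsect}

Composing a polynomial $U$ with a Chebyshev polynomial of odd degree $k$ magnifies its small values by about $k$, but it may also multiply its degree by $k$. If $U^2$ has a majorant of much lower degree, the same magnification costs less.

\begin{theorem}\label{amptheo}
Let $U,S:Q_n\to\RR$ have degrees at most $d_1$ and $d_2$ respectively, and suppose that $U^2\le S\le1$ on $Q_n$. For every odd $k\ge1$, there is $f:Q_n\to[-1,1]$ of degree at most $d_1+(k-1)d_2/2$ such that
\begin{equation}\label{ampest}
\Inf_1(f)\ge k\,\Inf_1(U)-k^3(d_1^2+d_2^2)\sqrt{\EE S}.
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be the polynomial of degree $(k-1)/2$ with $\sin k\theta=\sin\theta\,P(\sin^2\theta)$, and put $f=UP(S)$. The degree of $f$ is as stated, and
$$
|f|\le\sqrt S\,|P(S)|=\big|\sin\big(k\arcsin\sqrt S\big)\big|\le1.
$$

We have $P(0)=k$ and $|P|\le k$ on $[0,1]$. Markov's inequality, rescaled to $[0,1]$, gives $|P'|\le k^3/2$ there. Thus $f=kU+UV$, where $V=P(S)-k$ satisfies
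$$
|V|\le (k^3/2)S\le(k^3/2)\sqrt S,\qquad |D_\nu V|\le(k^3/2)|D_\nu S|.
$$
Now $D_\nu(UV)(x)=V(x)D_\nu U(x)+U(x^{(\nu)})D_\nu V(x)$, and $|D_\nu V|$ takes the same value at $x$ and $x^{(\nu)}$. Since $|U|\le\sqrt S$, it follows that
$$
\Inf_1(UV)\le\frac{k^3}2\,\EE\Big[\sqrt S\sum_\nu\big(|D_\nu U|+|D_\nu S|\big)\Big].
$$
By Proposition~\ref{pointprop} and the Schwarz inequality, the right side is at most $k^3(d_1^2+d_2^2)\sqrt{\EE S}$. The triangle inequality now gives \eqref{ampest}.
\end{proof}

\section{A sampling scheme}\label{samplesect}

In this section and the next, $R\ge1$ is an integer, and
\begin{equation}\label{params}
L=4^R,\quad q=RL,\quad M=128R^2L,\quad m=Mq=128R^3L^2,\quad N=m^{12}.
\end{equation}

\begin{definition}\label{blockdef}
A \textbf{word} is an ordered set of $q$ variables, and its \textbf{sign} is their product. A \textbf{block} $B$ consists of $N$ disjoint words, and $z_B(x)$ denotes the mean of their signs. A \textbf{level} is a finite nonempty family $\A$ of disjoint blocks, and its \textbf{activity} at $x$ is
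$$
\frac1{|\A|}\sum_{B\in\A}z_B(x)^2\in[0,1].
$$
A \textbf{sample} $\omega$ is an $M$-tuple of words, not necessarily distinct. We write $x_\omega\in Q_m$ for the concatenation of the values of these words at $x$.
\end{definition}

The following theorem provides a set $\G$ that contains most strings, but is far from almost all samples of any input whose total activity is large. Repeated entries of a list are counted separately.

\begin{theorem}\label{sampletheo}
There is a set $\G\subseteq Q_m$ with $|\G|\ge(3/4)2^m$ that has the following property. Let $1\le\ell\le L$, and let $\A_0,\dots,\A_{\ell-1}$ be levels on disjoint sets of variables, with $n'$ variables in all. Let $\sigma(x)$ be the sum of their activities. Then there is a list $\Omega$ of $L^2n'$ samples, made of words from these levels, such that the following hold.\\
{\rm (a)} The proportion of $\omega\in\Omega$ in which some word is repeated is at most $2/L$.\\
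{\rm (b)} For every $x\in Q_{n'}$ with $\sigma(x)\ge64R$, the proportion of $\omega\in\Omega$ with $\rho(x_\omega,\G)\le\sigma(x)/8$ is at most $2/L$.
\end{theorem}

We first treat the signs alone. Partition $[M]$ into \textbf{groups}, so that for each $r=0,\dots,R-1$ there are $4^{R-r}$ groups of type $r$, each of size $128R\,4^r$. Given $y\in Q_M$, call a group of type $r$ \textbf{biased} if the mean of $y$ over that group exceeds $2^{-r-2}$ in absolute value. Let $\G_0$ be the set of $y\in Q_M$ for which no group is biased.

\begin{lemma}\label{testlemma}
We have $|\G_0|\ge(3/4)2^M$. Further, let $Z$ be a random variable with values in $[-1,1]$. Generate $Y\in Q_M$ by drawing, independently for each group, a copy of $Z$, and filling the group with independent signs that have this value as their mean. If $2\le\sigma\le L\,\EE Z^2$, then
$$
\PP\big(\rho(Y,\G_0)\le\sigma/8\big)\le e^{-\sigma/32}.
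$$
\end{lemma}

\begin{proof}
By \eqref{hoeff}, the mean of $128R\,4^r$ independent signs differs from its expectation by $2^{-r-2}$ or more with probability at most $2e^{-4R}$. There are fewer than $4L/3$ groups. So a uniformly distributed $y$ lies outside $\G_0$ with probability at most $(8/3)(4e^{-4})^R<1/4$.

Let $X$ be the number of biased groups of $Y$. It is a sum of independent indicators, and $\rho(Y,\G_0)\ge X$ because the groups are disjoint. The same deviation bound shows that a group of type $r$ is biased with probability at least $\frac12\PP(|Z|>2^{-r-1})$. For $|z|\le1$,
$$
z^2\le4^{-R}+\sum_{r=0}^{R-1}4^{-r}\,\mathbf 1\{|z|>2^{-r-1}\}.
$$
Therefore,
$$
\EE X\ge\frac12\sum_{r=0}^{R-1}4^{R-r}\,\PP(|Z|>2^{-r-1})\ge\frac{L\,\EE Z^2-1}2\ge\frac\sigma4,
$$
and \eqref{chernoff} gives the result.
\end{proof}

The passage from a random sample to a short list is a standard use of the union bound, as in \cite{newman}.

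\begin{proof}[Proof of Theorem~\ref{sampletheo}]
Cut $b\in Q_m$ into $M$ consecutive strings of length $q$, and let $\pi(b)\in Q_M$ be the vector of their products. The map $\pi$ preserves the uniform measure and does not increase Hamming distances. Hence $\G=\pi^{-1}(\G_0)$ has the required size, and $\rho(b,\G)\ge\rho(\pi(b),\G_0)$.

We draw a random sample $\omega$ as follows. Independently for each group, choose one of the $\ell$ levels uniformly, and then a block $B$ of that level uniformly. Fill the positions of the group with words of $B$, chosen independently and uniformly. Two given positions receive the same word with probability at most $1/N$. So a repetition occurs with probability at most $M^2/N\le1/L$.

Fix $x$ with $\sigma(x)\ge64R$. The vector $\pi(x_\omega)$ is distributed like $Y$ in Lemma~\ref{testlemma}, with $Z=z_B(x)$. Here $\EE Z^2=\sigma(x)/\ell\ge\sigma(x)/L$. Thus the event $\rho(x_\omega,\G)\le\sigma(x)/8$ has probability at most $e^{-2R}\le1/L$.

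We have described at most $2^{n'}+1$ events, each of probability at most $1/L$. Let $\Omega$ consist of $L^2n'$ independent copies of $\omega$. By \eqref{hoeff}, the frequency in $\Omega$ of any one of these events exceeds $2/L$ with probability at most $e^{-2n'}$. Since $(2^{n'}+1)e^{-2n'}<1$, some choice of $\Omega$ satisfies both (a) and (b).
\end{proof}

\section{Polynomials with large total influence}\label{mainsect}

Our main result is the following.

\begin{theorem}\label{maintheo}
For every integer $d\ge2$, there are an integer $n\le\exp(c_1d^{3/2})$ and a function $f:Q_n\to[-1,1]$ of degree at most $d$ such that
\begin{equation}\label{mainest}
\Inf_1(f)\ge c\left(\frac d{\log d}\right)^{5/4}.
\end{equation}
\end{theorem}

In particular, $\Inf_1(f)$ is not $O(d)$. Because of the bound on $n$, the logarithm in \eqref{strongtype} cannot even be replaced by a constant multiple of $(\log n)^\gamma$ with $\gamma<1/6$.

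We keep the parameters \eqref{params} and the set $\G$, and take the kernel $K$ of Theorem~\ref{kerntheo} for these values of $m$ and $q$. Levels $\A_0,\dots,\A_L$ are constructed in turn, each on new variables. The level $\A_0$ is a single block. Given $\A_0,\dots,\A_{\ell-1}$, let $\Omega_\ell$ be the list provided by Theorem~\ref{sampletheo}. The level $\A_\ell$ has one block for each pair $(\omega,T)$ with $\omega\in\Omega_\ell$ and $T\subseteq[m]$. We write $z_{\omega,T}$ for the mean of the signs in that block.

Let $n$ be the total number of variables. Let $\alpha_\ell(x)$ be the activity of $\A_\ell$, and put $\sigma_\ell=\sum_{j<\ell}\alpha_j$. For $1\le \ell\le L$, $\omega\in\Omega_\ell$, and $b\in Q_m$, we define
$$
w_{\omega,b}(x)=2^{-m}\sum_{T\subseteq[m]}\chi_T(b)\,z_{\omega,T}(x).
$$
This function has degree at most $q$. By the orthogonality of the $\chi_T$,
\begin{equation}\label{parseval}
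\sum_{b\in Q_m}w_{\omega,b}^2=2^{-m}\sum_{T\subseteq[m]}z_{\omega,T}^2\le1,\qquad \frac1{|\Omega_\ell|}\sum_{\omega\in\Omega_\ell}\sum_{b\in Q_m}w_{\omega,b}^2=\alpha_\ell.
\end{equation}
The piece at level $\ell$, and the majorant of its square, are
\begin{align}
u_\ell(x)&=\frac1{|\Omega_\ell|}\sum_{\omega\in\Omega_\ell}\mathbf 1_\G(x_\omega)\,w_{\omega,x_\omega}(x)
=\frac1{|\A_\ell|}\sum_{\omega,T}\mathbf 1_\G(x_\omega)\chi_T(x_\omega)\,z_{\omega,T}(x),\label{udef}\\
s_\ell(x)&=\frac1{|\Omega_\ell|}\sum_{\omega\in\Omega_\ell}\sum_{b\in\G}K(b,x_\omega)\,w_{\omega,b}(x)^2.\label{sdef}
\end{align}
Each $x_\omega$ involves at most $m$ variables, all from levels below $\ell$. Hence,
\begin{equation}\label{degrees}
\deg u_\ell\le m+q,\qquad \deg s_\ell\le4q.
\end{equation}

The next two lemmas show that the majorants add up to $O(\log L)$ at every point, while the influences of the $L$ pieces accumulate.

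\begin{lemma}\label{boundlemma}
There is an absolute constant $C_0>0$ such that, at every point of $Q_n$,
$$
u_\ell^2\le s_\ell\le\alpha_\ell\quad(1\le\ell\le L),\qquad \sum_{\ell=1}^Ls_\ell\le C_0R.
$$
\end{lemma}

\begin{proof}
All the terms in \eqref{sdef} are nonnegative, and $K(x_\omega,x_\omega)=1$. Keeping only the terms with $b=x_\omega$ and applying the Schwarz inequality, we get $s_\ell\ge u_\ell^2$. The bound $s_\ell\le\alpha_\ell$ follows from $K\le1$ and \eqref{parseval}.

Fix $x$. We claim that
\begin{equation}\label{sdecay}
s_\ell(x)\le\frac{c\,\alpha_\ell(x)}{\max(1,(\sigma_\ell(x)/R)^2)}+\frac2L.
\end{equation}
If $\sigma_\ell(x)<64R$, this is a consequence of $s_\ell\le\alpha_\ell$. Otherwise, we split $\Omega_\ell$ into two parts. By Theorem~\ref{sampletheo}(b), the samples with $\rho(x_\omega,\G)\le\sigma_\ell(x)/8$ form a proportion at most $2/L$. By the first relation in \eqref{parseval}, they contribute at most $2/L$ to \eqref{sdef}. For the other samples, \eqref{kernest} and the identity $m/q^2=128R$ give
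$$
K(b,x_\omega)\le c\,(R/\sigma_\ell(x))^2,\qquad b\in\G.
$$
By the second relation in \eqref{parseval}, these samples contribute at most $c\,\alpha_\ell(x)(R/\sigma_\ell(x))^2$. This proves \eqref{sdecay}. Summing over $\ell$ and using Lemma~\ref{sumlemma}, we obtain $\sum_\ell s_\ell(x)\le c(2R+1)+2$.
\end{proof}

\begin{lemma}\label{inflemma}
The function $u=u_1+\cdots+u_L$ satisfies $\Inf_1(u)\ge 3qL/8$.
\end{lemma}

\begin{proof}
Let $1\le\ell\le L$, and let $x_\nu$ be a variable in the block $(\omega,T)$ of $\A_\ell$. For $j<\ell$, the function $u_j$ does not depend on $x_\nu$. For $j>\ell$, formula \eqref{udef} shows that the average of $u_j$ over the variables of $\A_j$ is zero. So the average of $D_\nu u$ over all variables in the levels above $\ell$ equals $D_\nu u_\ell$.

The variable $x_\nu$ enters $u_\ell$ only through $z_{\omega,T}$, and $|D_\nu z_{\omega,T}|=1/N$. Jensen's inequality therefore gives
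$$
\EE|D_\nu u|\ge\EE|D_\nu u_\ell|=\frac{\PP(x_\omega\in\G)}{N|\A_\ell|}.
$$
If the words of $\omega$ are distinct, then $x_\omega$ is uniformly distributed on $Q_m$, and $\PP(x_\omega\in\G)\ge3/4$. Since $L\ge4$, Theorem~\ref{sampletheo}(a) shows that this is the case for at least half of the blocks of $\A_\ell$. Each block has $qN$ variables. Thus the variables of $\A_\ell$ contribute at least $3q/8$ to $\Inf_1(u)$, and it remains to sum over $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheo}]
Let
$$
U=\frac1{\sqrt{C_0RL}}\sum_{\ell=1}^Lu_\ell,\qquad S=\frac1{C_0R}\sum_{\ell=1}^Ls_\ell,\qquad \Lambda=\sqrt{\frac L{C_0R}}.
$$
The Schwarz inequality and Lemma~\ref{boundlemma} give $U^2\le S\le1$. Lemma~\ref{inflemma} gives $\Inf_1(U)\ge3q\Lambda/8$. For uniformly distributed $x$, the signs in a block are independent and have mean zero, so $\EE\alpha_\ell=1/N$. Since $s_\ell\le\alpha_\ell$, it follows that $\sqrt{\EE S}\le\Lambda/\sqrt N=\Lambda m^{-6}$.

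In view of \eqref{degrees}, we may apply Theorem~\ref{amptheo} with
$$
d_1=m+q\le2m,\qquad d_2=4q\le m,\qquad k=M+1\le m.
$$
The resulting function $f:Q_n\to[-1,1]$ has degree at most $m+q+2Mq\le4m$. Since $3q/8\ge5/m$,
\begin{equation}\label{finalest}
\Inf_1(f)\ge\frac38(M+1)q\Lambda-\frac{5\Lambda}m\ge\frac38\,m\Lambda=\frac{48}{\sqrt{C_0}}\,(RL)^{5/2}.
\end{equation}

We next count the variables. The level $\A_0$ has $qN$ of them, and each new level multiplies the total by $1+L^22^mqN$. Hence $\log n\le cLm\le cm^{3/2}$.

Now let $d\ge8192$, and take the largest $R$ for which $4m=512R^316^R\le d$. Then $m\sim d$ and $R\sim\log d$, so that
$$
(RL)^2=\frac m{128R}\sim\frac d{\log d}.
$$
Thus \eqref{finalest} gives \eqref{mainest}, and $n\le\exp(c_1d^{3/2})$. For $2\le d<8192$, we take $f(x)=x_1$ and decrease $c$ if necessary.
\end{proof}

\end{document}
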